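\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{tha}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Endpoint estimates for rough singular integrals]{On the failure of endpoint estimates for rough and non-standard singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\Omega$ and $M_\Omega$ be the rough singular integral and the rough maximal operator on $\R^d$. We prove that there is an odd kernel $\Omega\in L(\log L)^\alpha(\Sp)$ for which neither operator maps $L(\log L)^\beta$ to weak $L^1$, even locally, whenever $\alpha+\beta<\frac12-2^{-\rho-1}$ and $d\ge13\rho+2$. In particular, for a general odd integrable kernel the input function must carry a power of the logarithm. For the dual non-standard singular integral with $\nabla A\in{\rm BMO}$ and an even kernel, the weak type $(1,1)$ estimate fails for $\alpha<1-2^{-\rho-1}$ when $d\ge 13\rho+3$. We also show that, in every dimension $d\geq 2$, the exponent $1$ in Seeger's theorem remains optimal among kernels with power Fourier decay. The main tool is a recursive construction of critical branching processes.
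\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $\Omega$ be homogeneous of degree zero and integrable on $\Sp$. We study the behavior near $L^1$ of
\[
T_\Omega f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(y)}{|y|^d}f(x-y)\,dy,\qquad
M_\Omega f(x)=\sup_{r>0}\frac1{r^d}\int_{|y|<r}|\Omega(y)f(x-y)|\,dy,
\]
where $\Omega$ has mean zero in the first formula. We also consider the dual non-standard singular integral
\begin{equation}\label{nonst}
\widetilde T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(x)(x-y)\big)f(y)\,dy .
\end{equation}
Its companion $T_{\Omega,A}$ has $\nabla A(y)$ in place of $\nabla A(x)$. For $\nabla A\in{\rm BMO}(\R^d)$ these operators go back to Cohen \cite{Co} and Hofmann \cite{Ho}. Hu, Tao, Wang and Xue proved the following.

\begin{tha}[\cite{HTWX}]
Suppose that $\Omega\in L(\log L)^2(\Sp)$ has vanishing moments of order one and that $\nabla A\in{\rm BMO}(\R^d)$. Then $T_{\Omega,A}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$, and $\widetilde T_{\Omega,A}$ is of weak type $(1,1)$.
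\end{tha}

They asked for the minimal condition on $\Omega$ in the weak type estimate. This is unknown even for $T_\Omega$ and $M_\Omega$. Christ and Rubio de Francia \cite{CR} and Seeger \cite{Se} proved that $\Omega\in L\log L(\Sp)$ suffices for the weak type $(1,1)$ of $M_\Omega$ and of $T_\Omega$, respectively. For even kernels the logarithm is already needed for the $L^2$ boundedness of $T_\Omega$. For odd kernels there is no such obstruction. The method of rotations \cite{CZ} bounds $T_\Omega$ and $M_\Omega$ on $L^p$, $1<p<\infty$, and locally from $L\log L$ to $L^1$, as soon as $\Omega\in L^1(\Sp)$. Thus one logarithm is enough, and it may be placed either on the kernel or on the function.

It was recently discovered that the logarithm cannot simply be deleted. Chen, Ji and Wang \cite{CJW} and Sun \cite{Su} found integrable kernels for which $M_\Omega$ is not of weak type $(1,1)$, answering a question of Stein. Lai and Mi \cite{LM} did the same for $T_\Omega$ with odd kernels in $H^1(\Sp)$. Sun's kernel lies in $L(\log\log L)^\alpha$ for all $\alpha<1$. For $T_\Omega$, Zheng and Jiang \cite{ZJ} obtained an odd kernel in $L(\log\log L)^\alpha$ for all $\alpha<1/2$. In the positive direction, $\Omega\in L(\log L)^{1/2}$ suffices for $M_\Omega$ in the plane \cite{CJW}.

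These counterexamples leave room for an estimate that loses only an iterated logarithm. Such an estimate does hold for the Hilbert transform along the parabola, which is of weak type $L\log\log L$ \cite{STW}. This leads to the following question, whose kernel part is Question (2) of \cite{ZJ}.

\medskip
\textbf{Question 1:} For odd kernels, is a power of the logarithm needed, on the kernel or on the function?
\medskip

Let $Q_0=[-1,1]^d$. We say that an operator $S$ is \emph{locally of weak type $L(\log L)^\beta$} if
\begin{equation}\label{weak}
\lambda\,|\{x\in Q_0:|Sf(x)|>\lambda\}|\le C\|f\|_{L(\log L)^\beta(Q_0)}
\end{equation}
for all $\lambda>0$ and all bounded $f$ supported in $Q_0$. This follows from the usual modular inequality of weak type $L(\log L)^\beta$, which for $\beta=0$ is the weak type $(1,1)$. Our main result answers Question 1 affirmatively in high dimensions.

\begin{theorem}\label{thm1}
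Let $\rho\ge1$ be an integer, $d\ge13\rho+2$, and let $\alpha,\beta\ge0$ satisfy
\[
\alpha+\beta<\frac12-\frac1{2^{\rho+1}}.
\]
There is an odd $\Omega\in L(\log L)^\alpha(\Sp)$ such that neither $T_\Omega$ nor $M_\Omega$ is locally of weak type $L(\log L)^\beta$.
\end{theorem}

The non-standard operator loses a further half of a logarithm. We consider even kernels. They have vanishing moments of order one automatically, and for them \eqref{nonst} is bounded on $L^2$ when $A$ is Lipschitz and $\Omega\in L^1(\Sp)$, by Calder\'on's theorem and rotations \cite{Ca}.

\begin{theorem}\label{thm2}
Let $\rho\ge1$ be an integer, $d\ge13\rho+3$ and $0\le\alpha<1-2^{-\rho-1}$. There is an even $\Omega\in L(\log L)^\alpha(\Sp)$ for which no inequality
\begin{equation}\label{weakA}
\|\widetilde T_{\Omega,A}f\|_{L^{1,\infty}(\R^d)}\le C\|\nabla A\|_{{\rm BMO}(\R^d)}\|f\|_{L^1(\R^d)}
\end{equation}
holds for all smooth Lipschitz $A$ and all bounded $f$ with compact support.
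\end{theorem}

\begin{remark}
The case $\alpha=0$ of Theorem \ref{thm1} shows that the estimate of \cite{STW} has no analogue for integrable kernels. The case $\beta=0$ shows that no condition $\Omega\in L(\log L)^\alpha$ with $\alpha<1/2$ can replace $L\log L$ in all dimensions. We do not determine the optimal exponents, and Theorem \ref{thm1} says nothing for $d\le14$. Theorem \ref{thm2} does not decide the conjecture in \cite{HTWX} that the exponent $2$ in Theorem A is optimal.
\end{remark}

Our construction does not go beyond $1/2$, and we expect this barrier to be real.

\begin{conjecture}
If $\alpha>1/2$ and $\Omega\in L(\log L)^\alpha(\Sp)$ is odd, then $T_\Omega$ and $M_\Omega$ are of weak type $(1,1)$ in every dimension.
\end{conjecture}

For even kernels one may try to remove the $L^2$ obstruction by an additional hypothesis. Consider
\begin{equation}\label{decay}
[\Omega]:=\sup_{\xi\in\Sp}\int_{\Sp}|\Omega(\theta)|\,|\theta\cdot\xi|^{-1/4}\,d\sigma(\theta)<\infty .
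\end{equation}
This implies all the logarithmic conditions of Grafakos and Stefanov \cite{GS}. It gives power decay of the Fourier transforms of the dyadic pieces of the kernel. Hence, by \cite{DR}, $\|T_\Omega\|_{L^p\to L^p}\lesssim_p[\Omega]$ for $1<p<\infty$ when $\Omega$ has mean zero.

\medskip
\textbf{Question 2:} Can Seeger's condition be relaxed in the presence of \eqref{decay}?
\medskip

\begin{theorem}\label{thm3}
Let $d\ge2$ and $\alpha,\beta\ge0$ with $\alpha+\beta<1$. There is an even $\Omega\in L(\log L)^\alpha(\Sp)$ with mean zero that satisfies \eqref{decay} and for which $T_\Omega$ is not locally of weak type $L(\log L)^\beta$.
\end{theorem}

By \cite{Se}, the range of $\alpha$ is optimal when $\beta=0$.

Section \ref{sec2} contains the probabilistic construction. In Section \ref{sec3} we realize it in $\R^d$ and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}.

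Here is the idea of the main proof. The kernel is concentrated near a Cantor set of directions, and the function near a Cantor set in space. Seen from a fixed point, the digits of the directions that hit the function form a critical branching process. A slow drift of the directions can bring this process into a resonance, in which one individual has very many children. We call a piece of the construction that does this a \emph{marker}. Its large values are much rarer than the variance of the undisturbed process would suggest.

Placing copies of a construction one after another multiplies the number of useful radii, but makes the large values less rare. Running a marker alongside each copy, in $13$ new coordinates, restores their rarity. After $\rho$ rounds, $D$ digits give a weak type norm of about $D^{1-2^{-\rho}}$. The kernel and the function then have size $\exp(CD^2\log D)$.

Several ingredients have predecessors. Trees of directions were used by Karagulyan \cite{Ka}, and percolation on such trees by Bateman and Katz \cite{BK}. The radius is selected hierarchically in \cite{CJW}, and a lattice resonance drives Bourgain's example \cite{Bo} for the Schr\"odinger maximal function. Kernels with signs on many small arcs, as in Theorem \ref{thm3}, occur in \cite{GHR}.

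We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $d,\rho,\alpha,\beta$, and $X\simeq Y$ for two-sided bounds. We put $\T=\R/\Z$, and $\|y\|$ is the $\ell^\infty$ distance from $y$ to the integer lattice. The symbol $\Av$ denotes a uniform average. We use the following elementary fact: if $\varepsilon_j$ are independent fair signs, then for all real numbers $x_j$,
\begin{equation}\label{sign}
\Pb\Big(\Big|x_0+\sum_{j\ge1}\varepsilon_jx_j\Big|\ge\max_{j\ge1}|x_j|\Big)\ge\frac12 .
\end{equation}
To see this, condition on all the signs except that of the largest term.

\section{A family of branching processes}\label{sec2}

Throughout, $k=13$ and $s\in\T$ is a parameter.

\subsection{The marker}

Let $R\ge2$ be an integer and $J=24R^2$. Consider strings $a=(a_1,\dots,a_J)$ with $a_l\in\{0,\dots,R-1\}^k$. For each $l$ and each prefix $(a_1,\dots,a_{l-1})$, let $\xi_l(a)$ be uniform on $\T^k$, independently for different prefixes. We say that $(a_1,\dots,a_l)$ \emph{survives at $u\in\T$} if
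\[
\|\xi_j(a)+(s+ju)a_j\|\le\frac1{2R}\qquad(1\le j\le l).
\]
Let $Y_l(u)$ be the number of surviving strings of length $l$, and put
\[
X_l=\int_\T Y_l(u)\,du,\qquad X=X_J .
\]
For fixed $u$, the sequence $Y_l(u)$ is a branching process with independent offspring numbers of mean one, each at most $R^k$. Hence $(X_l)$ is a nonnegative martingale with mean one, and
\begin{equation}\label{second}
\E X^2\le\sup_u\E Y_J(u)^2\le1+JR^k .
\end{equation}

At $u=0$ the variance is much smaller for most $s$. The offspring number then has second moment $\Theta_R(s)^k$, where
\begin{equation}\label{theta}
\Theta_R(s)=\sum_{0\le n,n'<R}\Big(\frac1R-\|s(n-n')\|\Big)_+,\qquad\int_\T\Theta_R(s)\,ds\le2 .
\end{equation}
Consequently
\begin{equation}\label{still}
\E Y_J(0)^2\le1+J\,\Theta_R(s)^k .
\end{equation}

\begin{lemma}\label{marker}
For every $s$ there is a power of two $K$ with $R^7\lesssim K\lesssim R^{15}$ such that
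\[
K\,\Pb(X\ge K)\gtrsim\frac1{\log R}.
\]
\end{lemma}

\begin{proof}
The set of $u$ with $\|qu\|\le1/J$ for some $1\le q\le J/4$ has measure at most $1/2$. For any other $u$, Dirichlet's theorem gives a reduced fraction $p/q$ with $J/4<q\le J$ and $|u-p/q|\le1/(qJ)$. Choosing $l\in[1,q]$ with $\|s+lp/q\|\le1/(2q)$, we get
\begin{equation}\label{res}
\|s+lu\|\le3/J .
\end{equation}

Fix such $u$ and $l$, and condition on the survival at $u$ of a given string $a$ of length $J$. The points $y_j=\xi_j(a)+(s+ju)a_j$ are then independent and uniform in the cube $\{\|y\|\le1/(2R)\}$. With conditional probability at least $(2e)^{-k}$,
\begin{equation}\label{margin}
\|y_j\|\le\frac{1-1/J}{2R}\quad(j<l),\qquad\|y_l\|\le\frac1{4R}.
\end{equation}
Suppose that \eqref{margin} holds, and let $|u'-u|\le\omega:=1/(2J^2R^2)$. Passing from $u$ to $u'$ moves each $y_j$ by at most $JR\omega=1/(2JR)$. So $(a_1,\dots,a_{l-1})$ survives at $u'$. By \eqref{res}, every choice $a'$ of the next digit satisfies
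\[
\|\xi_l(a)+(s+lu')a'\|\le\frac1{4R}+\frac{3R}J+\frac1{2JR}\le\frac1{2R}.
\]
Thus $Y_l(u')\ge R^k$ for all these $u'$, and $X_l\ge K_0:=2\omega R^k=R^7/576$.

Let $\mathcal E=\{\max_lX_l\ge K_0\}$. For each $u$, the survival probabilities of the strings of length $J$ add up to one. Therefore
\[
\E(X\chi_{\mathcal E})=\int_\T\sum_a\Pb\big(\mathcal E\cap\{a\text{ survives at }u\}\big)\,du\ge c_0:=\tfrac12(2e)^{-k}.
\]
Doob's inequality gives $\Pb(\mathcal E)\le1/K_0$, so the set $\{X<c_0K_0/4\}$ contributes at most $c_0/4$ to this expectation. By \eqref{second}, the same is true of $\{X>4(1+JR^k)/c_0\}$. The remaining values of $X$ fall into $O(\log R)$ dyadic intervals, one of which gives $K$.
\end{proof}

\subsection{The recursion}

Fix $\rho$ and a large integer $R$. For $1\le r\le\rho$ set
\[
R_r=R^{2^{r-1}},\quad J_r=24R_r^2,\quad b_r=R_r^2,\quad V_r=3\big(1+J_r(16\rho)^k\big),\quad\kappa_r=16b_rV_r .
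\]
We call $s$ \emph{good} if $\Theta_{R_r}(s)\le16\rho$ for all $r$. By \eqref{theta}, the remaining $s$ have measure at most $1/8$.

We build a finite partially ordered set whose elements are called \emph{levels}. A level $i$ has a color $c(i)\in\{0,\dots,\rho\}$, a digit set $\mathcal D_i\subset\Z^{k_i}$ and a function $\psi_i$ on $\T^{k_i}$. Here $k_i=1$ for color $0$ and $k_i=k$ otherwise. Each $\psi_i$ is the indicator of a cube, normalized to have integral one. There are three building blocks.
\begin{itemize}
\item $\mathsf B(\kappa)$ is one level of color $0$, with $\mathcal D_i=\{0,\dots,\kappa-1\}$ and $\psi_i=1$.
\item $\mathsf S(\kappa)$ is one level of color $0$, with $\mathcal D_i=\{0\}$ and $\psi_i=\kappa\chi_{[0,1/\kappa)}$.
\item The marker $\mathsf M_r$ is a chain of $J_r$ levels of color $r$, with $\mathcal D_i=\{0,\dots,R_r-1\}^k$ and $\psi_i=R_r^k\chi_{\{\|y\|\le1/(2R_r)\}}$.
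\end{itemize}
If $i$ lies in a marker, we denote that marker by $\mu(i)$ and the position of $i$ in it by $l_i\in[1,J_r]$. For levels of color $0$ we put $l_i=0$ and omit all terms involving $\mu(i)$.

Write $\mathsf P\cdot\mathsf P'$ for the disjoint union in which all of $\mathsf P$ precedes all of $\mathsf P'$. Write $\mathsf P\parallel\mathsf P'$ for the disjoint union with no relations between the two parts. Define
\[
\mathsf P_0=\mathsf S(2)\cdot\mathsf B(2),\qquad
\mathsf P_r=\mathsf B(\kappa_r)\cdot\underbrace{(\mathsf M_r\parallel\mathsf P_{r-1})\cdots(\mathsf M_r\parallel\mathsf P_{r-1})}_{b_r\text{ blocks}}\cdot\,\mathsf S(\kappa_r).
\]
Two properties follow by induction. First, \emph{levels of the same color are totally ordered}, since $\mathsf P_{r-1}$ has no level of color $r$. Second, $\prod_i\|\psi_i\|_\infty=\prod_i\#\mathcal D_i$ in each $\mathsf M_r$ and in each $\mathsf P_r$.

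The first level of each copy of $\mathsf P_0$ is called a \emph{probe}. The number $D$ of levels and the number $\Lambda$ of probes in $\mathsf P_\rho$ satisfy
\begin{equation}\label{count}
D\simeq R^{2^{\rho+1}},\qquad\Lambda=b_1\cdots b_\rho=R^{2^{\rho+1}-2}.
\end{equation}
The levels of $\mathsf P_r$ that are incomparable with a probe $p$ make up $r$ markers, one of each nonzero color. We call them the markers \emph{beside} $p$. Let $I_p$ consist of these markers and the levels $i\prec p$. Every predecessor of a level of $I_p$ lies in $I_p$.

A \emph{string} is an element $a=(a_i)$ of $\prod_i\mathcal D_i$. The \emph{past} of $a$ at $i$ is $(a_j)_{j\prec i}$. For each level $i$ and each past, let $\xi_i(a)$ be uniform on $\T^{k_i}$, all these variables being independent. For a probe $p$ and a past $v$ at $p$, define
\begin{equation}\label{Xpv}
X_{p,v}=\Av_a\Big[\chi_{\{(a_j)_{j\prec p}=v\}}\int\prod_{i\in I_p}\psi_i\big(\xi_i(a)+(s+l_iu_{\mu(i)})a_i\big)\,du\Big].
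\end{equation}
Here $u_\mu$ is integrated over $\T$ for each marker $\mu$ beside $p$, and $u_\mu=0$ for the other markers. Let $Z_r=\max_{p,v}X_{p,v}$, computed in $\mathsf P_r$. In particular $Z_0=1$.

\begin{proposition}\label{tree}
If $R$ is large and $s$ is good, there is $H=H(s)\ge1$ such that
\[
H\,\Pb(Z_\rho\ge H)\gtrsim\Lambda(\log R)^{-\rho}.
\]
The function $H(s)$ takes $O(\log R)$ values.
\end{proposition}

\begin{proof}
In this proof a string, or an initial part of one, \emph{survives} if $\psi_i(\xi_i(a)+sa_i)>0$ at all its levels. Let $N_r$ be the number of surviving strings of $\mathsf P_r$. We show by induction that $\E N_r=1$ and $\E N_r^2\le3$. This is clear for $r=0$, since $N_0$ is $0$ or $2$ with equal probabilities.

For the inductive step write $\kappa=\kappa_r$, $b=b_r$ and $V=V_r$. The \emph{individuals of generation $j$} are the surviving strings on $\mathsf B(\kappa)$ and the first $j$ blocks. Let $S_j$ be their number, so that $S_0=\kappa$. An individual of generation $j<b$ has, in the next block, its own copy of the marker and its own copy of $\mathsf P_{r-1}$. All these copies are independent. Its number of children is the product of the numbers of survivors in its two copies. By \eqref{still} and the inductive hypothesis, this has mean one and second moment at most $V$.

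Thus $(S_j)$ is a martingale with ${\rm Var}(S_b)\le\kappa bV$. The last level $\mathsf S(\kappa)$ keeps each individual independently with probability $1/\kappa$. Hence $\E N_r=1$ and $\E N_r^2\le2+bV/\kappa\le3$, as claimed. Moreover, Kolmogorov's inequality gives
\begin{equation}\label{pop}
\Pb\big(\min_{j\le b}S_j\ge\kappa/2\big)\ge1-4bV/\kappa=3/4 .
\end{equation}

Let $K=K_r$ be given by Lemma \ref{marker} for $R_r$. Put $H_0=1$ and $H_r=K_rH_{r-1}/\kappa_r$. Since $\kappa b\simeq R_r^6$ and $K\gtrsim R_r^7$, we have $K\ge2\kappa b$ for large $R$. In particular $H_r\ge1$.

Call an individual of generation $j<b$ \emph{successful} if its marker has $X\ge K$ and its copy of $\mathsf P_{r-1}$ has $Z_{r-1}\ge H_{r-1}$. This has probability
\[
q=\Pb(X\ge K)\,\Pb(Z_{r-1}\ge H_{r-1})\le1/K .
\]
Suppose that $p$ lies in block $j+1$ and that $v$ extends a given individual of generation $j$. The levels before that block contribute the factor $1/\kappa$ to \eqref{Xpv}, because $\prod\|\psi_i\|_\infty=\prod\#\mathcal D_i$ in each block. The marker contributes the factor $X$. The remaining factor is the quantity \eqref{Xpv} for the copy of $\mathsf P_{r-1}$. So the existence of a successful individual implies $Z_r\ge H_r$.

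List the individuals of generations $0,\dots,b-1$, one generation after another, and reveal their copies in that order. Put $n_*=\kappa b/2$, so that $n_*q\le1/4$. For $n\le n_*$, the $n$th individual exists with probability at least $3/4$, by \eqref{pop}. Hence with probability at least $3/4-n_*q\ge1/2$ it exists and no earlier one is successful. This event is determined before its own copies are revealed. Summing over $n$ gives $\Pb(Z_r\ge H_r)\ge n_*q/2$, that is,
\[
H_r\Pb(Z_r\ge H_r)\ge\frac{b_r}4\cdot K\Pb(X\ge K)\cdot H_{r-1}\Pb(Z_{r-1}\ge H_{r-1}).
\]
Now iterate and use Lemma \ref{marker}, with $H=H_\rho$. Finally, $H\kappa_1\cdots\kappa_\rho$ is a power of two not exceeding $R^{C}$, so it takes $O(\log R)$ values.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Number the levels of $\mathsf P_\rho$ by $1,\dots,D$, compatibly with $\prec$. Let $L=R^{C}$ be an integer that bounds $D$, all $\|\psi_i\|_\infty$ and all $(1+l_i)|a_i|_\infty$. Put
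\[
W=L^{12},\qquad G=W^{4D+1},\qquad B=W^2G,\qquad\delta=B^{-D-2},
\]
and let
\begin{equation}\label{NG}
N=D^2\log R\simeq R^{2^{\rho+2}}\log R,\qquad\Gamma=\Lambda(\log R)^{-\rho}.
\end{equation}
Note that $\log(1/\delta)\simeq N$.

\subsection{The kernel and the function}

We first assign a scale to each level and to each marker, by means of a list of instructions. The list for $\mathsf P_0$ is: erase $\mathsf B(2)$, then erase the probe. The list for $\mathsf P_r$ is as follows.
\begin{enumerate}
\item Erase $\mathsf S(\kappa_r)$.
\item For each block, from the last to the first: start its marker, run the list of its copy of $\mathsf P_{r-1}$, and then erase the levels of its marker one by one.
\item Erase $\mathsf B(\kappa_r)$.
\end{enumerate}
Give the instructions for $\mathsf P_\rho$ the ranks $2,4,6,\dots$; no rank exceeds $4D$. Let $e(i)$ be the rank at which the level $i$ is erased, and $e(\mu)$ the rank at which the marker $\mu$ is started. For every probe $p$,
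\begin{equation}\label{order}
e(i)<e(p)\iff i\succ p,\qquad e(\mu)<e(p)\iff\mu\succ p\ \text{ or $\mu$ is beside }p .
\end{equation}
Set $\tau_\mu=W^{e(\mu)+1}$. This number divides $B$.

Write $x=(x',x_d)$ and $x'=(x^0,x^1,\dots,x^\rho,x'')$, where $x^0\in\R$ and $x^1,\dots,x^\rho\in\R^k$. The group $x''$ consists of the remaining $d-13\rho-2$ coordinates.

For each level $i$ and each past at $i$, choose a \emph{tag} $h_i(a)$ uniformly from $\{1,\dots,W\}^{k_i}$, all independently. To a string $a$ we attach the slope $\theta(a)\in\R^{d-1}$ given by $\theta''(a)=0$ and
\[
\theta^c(a)=\sum_{i:\,c(i)=c}B^{-i}w_i(a),\qquad w_i(a)=h_i(a)+\Big(1+\frac{l_i}{\tau_{\mu(i)}}\Big)a_i .
\]
We have $|w_i(a)|_\infty\le2W$ and $|\theta(a)|_\infty\le1/2$. Define the odd kernel
\[
\Omega(y)={\rm sgn}(y_d)\Big(\frac{|y|}{|y_d|}\Big)^d\,\Av_a\,\delta^{1-d}\chi_{\theta(a)+[0,\delta]^{d-1}}\Big(\frac{y'}{y_d}\Big).
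\]
The substitution $y=t(\theta,1)$ shows that $\|\Omega\|_{L^1(\Sp)}=2$ and that
\begin{equation}\label{rot}
T_\Omega f(z)=\Av_a\Av_{\vartheta\in[0,\delta]^{d-1}}{\rm p.v.}\int_\R f\big(z-t(\theta(a)+\vartheta,1)\big)\frac{dt}t .
\end{equation}

Next let $\phi_{i,m}$, $m\ge0$, be uniform on $\T^{k_i}$, independent of each other and of the tags. We call them \emph{phases}. For integers $0\le\nu<G$ put $\phi_i(\nu)=\phi_{i,m}$ with $m=\lfloor\nu/W^{e(i)}\rfloor$. Define
\[
f(x)=\delta^{-1}\prod_{i=1}^D\psi_i\big(\phi_i(\nu)-B^ix^{c(i)}\big)\qquad\text{if }|x'|_\infty\le2G,\quad\nu\le x_d<\nu+\delta,
\]
and $f=0$ elsewhere. Then
\begin{equation}\label{size}
\log\|\Omega\|_\infty\lesssim N,\qquad\log\|f\|_\infty\lesssim N,\qquad\E\|f\|_1\simeq G^d .
\end{equation}

\subsection{The lower bound at a point}

Let $\Delta(s)$ be the discrepancy of the points $s,2s,\dots,Ws$ modulo one. The Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN} states that
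\[
\Delta(s)\lesssim\frac1W+\sum_{m=1}^W\frac1m\Big|\frac1W\sum_{h=1}^We^{2\pi imhs}\Big|.
\]
Each inner average has $L^2(\T)$ norm $W^{-1/2}$. So for large $R$ we have $\Delta(s)\le W^{-1/3}$ outside a set of measure $1/8$. The good $s\in[\frac18,\frac78]$ with this property form a set of measure at least $1/2$. By Proposition \ref{tree}, it has a subset $\Sigma$ with $|\Sigma|\gtrsim1/\log R$ on which $H(s)=H$ is constant.

\begin{proposition}\label{point}
Let $|z'|_\infty\le G$ and $z_d=n+s$, where $0\le n<G$ is an integer and $s\in\Sigma$. Then, for a constant $c>0$,
\[
\Pb\big(|T_\Omega f(z)|\ge H/4\big)\gtrsim\Gamma/H,\qquad\Pb\big(M_\Omega f(z)\ge cH\big)\gtrsim\Gamma/H .
\]
\end{proposition}

\begin{proof}
By \eqref{rot}, $T_\Omega f(z)=\sum_{0\le\nu<G}F_\nu$, where
\begin{equation}\label{Fnu}
F_\nu=\Av_{a,\vartheta,\sigma}\frac1t\prod_{i=1}^D\psi_i\Big(\phi_i(\nu)-B^iz^{c(i)}+tB^i\big(\theta^{c(i)}(a)+\vartheta^{c(i)}\big)\Big),
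\end{equation}
with $t=z_d-\nu-\sigma$ and $\sigma\in[0,\delta)$. The restriction on $x'$ plays no role, because $|t|\le G$.

\smallskip
\textbf{Step 1. The random offsets.}
Since $\Delta(s)\le W^{-1/3}$, we can couple each coordinate of $sh_i(a)$ with a uniform variable by matching quantiles. On an enlarged probability space this gives uniform $\eta_i(a)\in\T^{k_i}$ with
\[
\|\eta_i(a)-sh_i(a)\|\le W^{-1/3}.
\]
The pairs $(h_i(a),\eta_i(a))$ are independent for different levels and pasts, and independent of the phases. Put
\[
m_i(a)=\sum_{j<i,\ c(j)=c(i)}B^{i-j}w_j(a),\qquad\zeta_i(a)=\eta_i(a)+sm_i(a)-B^iz^{c(i)} .
\]
The vector $m_i(a)$ has integer entries, since every $\tau_\mu$ divides $B$. Levels of one color are totally ordered, so $m_i(a)$ depends only on the past of $a$ at $i$ and on tags of earlier levels. Conditioning successively on the levels $1,2,\dots$, we see that the $\zeta_i(a)$ are independent and uniform. The same is then true of
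\[
\xi_i(a)=\zeta_i(a)+\phi_i(n).
\]
We form $X_{p,v}$ and $Z_\rho$ with these variables.

We have $B^i\theta^{c(i)}(a)=m_i(a)+w_i(a)+O(W/B)$ and $|t|W/B\le1/W$. The variables $\vartheta$ and $\sigma$ contribute $O(B^DG\delta)=O(1/B)$. Since $z_d-\nu\equiv s$ modulo one, the argument of $\psi_i$ in \eqref{Fnu} is congruent to
\begin{equation}\label{arg}
\phi_i(\nu)+\zeta_i(a)+\Big(s+l_i\frac{z_d-\nu}{\tau_{\mu(i)}}\Big)a_i+O(W^{-1/3}).
\end{equation}
Such errors are harmless. Indeed, if $y_i,y_i'$ do not depend on the phases, then telescoping gives
\begin{equation}\label{cont}
\E\Big|\prod_i\psi_i(\phi_i(\nu)+y_i)-\prod_i\psi_i(\phi_i(\nu)+y_i')\Big|\lesssim L\sum_i\E\|y_i-y_i'\| ,
\end{equation}
because the $\phi_i(\nu)$ are independent and each $\psi_i$ is the normalized indicator of a cube of side at least $1/L$.

\smallskip
\textbf{Step 2. The contribution of one scale.}
Write $\nu=\sum_e\nu_eW^e$ in base $W$, and likewise for $n$. For a probe $p$, fix a digit $n^*\in[0,W)$ with $|n^*-n_{e(p)}|=2$, and let
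\[
\mathcal N_p=\{0\le\nu<G:\ \nu_{e(p)}=n^*,\ \nu_e=n_e\text{ for all }e>e(p)\}.
\]
These sets are pairwise disjoint. The set $\mathcal N_p$ has $U=W^{e(p)}$ elements. On it, $z_d-\nu$ has constant sign and $U\le|z_d-\nu|\le3U$. The phase $\phi_p(\nu)$ equals one variable $\phi_p^*$ on $\mathcal N_p$, and this variable occurs in no $F_\nu$ with $\nu\notin\mathcal N_p$. By \eqref{order}, $\phi_i(\nu)=\phi_i(n)$ for $\nu\in\mathcal N_p$ and $i\in I_p$.

Let $F^p=\sum_{\nu\in\mathcal N_p}F_\nu$. We claim that, for a deterministic $c_p$ with $1/3\le|c_p|\le1$,
\begin{equation}\label{approx}
\E\Big|F^p-c_p\sum_vX_{p,v}\,\psi_p\big(\phi_p^*+\zeta_p(v)\big)\Big|\lesssim L^{-2}.
\end{equation}

To prove this, regard $F^p$ as an average over the free digits $\nu_0,\dots,\nu_{e(p)-1}$ with weight $U/t$. Up to $O(1/W)$, this weight equals a function $\lambda(\nu_{e(p)-1})$ of constant sign with $1/3\le|\lambda|\le1$. The position $e(p)-1$ is odd, so it is not a rank. Next, modulo one,
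\[
\frac{z_d-\nu}{\tau_\mu}=u_\mu+O(1/W),\qquad
u_\mu=\begin{cases}z_d/\tau_\mu-\nu_{e(\mu)}/W,&e(\mu)<e(p),\\0,&e(\mu)>e(p).\end{cases}
\]
By \eqref{arg} and \eqref{cont}, up to an error $O(DLW^{-1/3})=O(L^{-2})$ in expectation, $F^p$ equals
\begin{equation}\label{model}
\Av_a\Av_{\nu\in\mathcal N_p}\lambda(\nu_{e(p)-1})\prod_{i=1}^D\psi_i\big(\phi_i(\nu)+\zeta_i(a)+(s+l_iu_{\mu(i)})a_i\big).
\end{equation}

We now remove the factors with $e(i)<e(p)$, in increasing order of $e(i)$. Let $i$ be the remaining level of least rank, and vary the digit $\nu_{e(i)}$ alone. This changes neither $\lambda$, nor any $u_\mu$, nor the phase of any other remaining level. Meanwhile $\phi_i(\nu)$ runs through $W$ independent uniform values. So the average of the $i$th factor over this digit differs from $1$ by at most $(L/W)^{1/2}$ in mean square, conditionally on everything else. The product of the other factors has mean one. Hence all these removals together cost $O(D(L/W)^{1/2})=O(L^{-2})$.

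By \eqref{order}, the levels that remain are $p$ and those of $I_p$. Their product depends on $\nu$ only through the digits $\nu_{e(\mu)}$ with $\mu$ beside $p$, and $u_\mu=0$ for the markers preceding $p$. Averaging over $\nu_{e(p)-1}$ gives $c_p=\Av\lambda$. Averaging over the digits $\nu_{e(\mu)}$ gives a Riemann sum of mesh $1/W$ for the integral in \eqref{Xpv}. One more application of \eqref{cont} proves \eqref{approx}.

\smallskip
\textbf{Step 3. The sum over scales.}
Let $F^p_\flat$ be obtained from $F^p$ by replacing $\phi_p^*$ with $\phi_p^*+\frac12$. This substitution preserves the probability measure and does not affect $X_{p,v}$. Since $\psi_p=2\chi_{[0,1/2)}$, estimate \eqref{approx} yields
\begin{equation}\label{diff}
\E\big|F^p-F^p_\flat-2c_pE_p\big|\lesssim L^{-2},\qquad E_p=\sum_v\varepsilon_{p,v}X_{p,v},
\end{equation}
where $\varepsilon_{p,v}=\psi_p(\phi_p^*+\zeta_p(v))-1=\pm1$.

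Condition on the phases and on the $\zeta_i$ with $i\ne p$. The $\varepsilon_{p,v}$ are then independent fair signs, and $X_{p',v}$ is determined for all probes $p'\preceq p$. The probes are totally ordered, so we may apply \eqref{sign} at the first probe with $\max_vX_{p,v}\ge H$. By Proposition \ref{tree},
\[
\Pb\big(\max_p|E_p|\ge H\big)\ge\tfrac12\Pb(Z_\rho\ge H)\gtrsim\Gamma/H .
\]
The probability that the error in \eqref{diff} exceeds $H/6$ for some $p$ is $O(\Lambda L^{-2}/H)=O(1/(LH))$, which is negligible. Therefore
\begin{equation}\label{big}
\Pb\big(\max_p|F^p-F^p_\flat|\ge H/2\big)\gtrsim\Gamma/H .
\end{equation}

Finally, add $\frac12$ to each $\phi_p^*$ independently with probability $\frac12$. This does not change the joint law of $(\Omega,f)$. The sets $\mathcal N_p$ are disjoint, so $T_\Omega f(z)$ becomes $x_0+\frac12\sum_p\pm(F^p-F^p_\flat)$ with independent fair signs and with $x_0$ independent of them. The first assertion follows from \eqref{big} and \eqref{sign}.

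On the event in \eqref{big}, the same randomization gives $\max_p|F^p|\ge H/4$ with probability at least $1/2$. Each $F^p$ is an integral over a region where $|y|\simeq U$, so $|F^p|\lesssim M_\Omega f(z)$. This proves the second assertion.
\end{proof}

\subsection{Conclusion}

We use a standard form of the uniform boundedness principle.

\begin{lemma}\label{baire}
Let $\mathcal X$ be a real Banach space, and let $\mathfrak n:\mathcal X\to[0,\infty]$ be lower semicontinuous and absolutely homogeneous, with $\mathfrak n(\Omega_1+\Omega_2)\le2\mathfrak n(\Omega_1)+2\mathfrak n(\Omega_2)$. Then either $\mathfrak n(\Omega)\le C\|\Omega\|_{\mathcal X}$ for all $\Omega$, or $\mathfrak n=\infty$ on a residual set.
\end{lemma}

\begin{proof}
The sets $\{\mathfrak n\le m\}$ are closed. If one of them contains a ball, then $\mathfrak n$ is bounded near the origin. Otherwise they are all nowhere dense.
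\end{proof}

Let $\mathcal X$ be the space of real odd functions in $L(\log L)^\alpha(\Sp)$. Let $\mathfrak n(\Omega)$ be the best constant in \eqref{weak} for $T_\Omega$, or for $M_\Omega$. Both operators are bounded on $L^2$ with norm $O(\|\Omega\|_1)$ and are sublinear in $\Omega$. So $\mathfrak n$ satisfies the hypotheses of Lemma \ref{baire}.

Suppose that $\mathfrak n(\Omega)\le C\|\Omega\|_{\mathcal X}$ on $\mathcal X$. Apply this to our random kernel and to $g(x)=f(2Gx)$, which is supported in $Q_0$. By \eqref{size},
\[
\|\Omega\|_{\mathcal X}\lesssim N^\alpha,\qquad\E\|g\|_{L(\log L)^\beta(Q_0)}\lesssim N^\beta\,\E(1+\|g\|_1)\lesssim N^\beta .
\]
Both operators commute with dilations. The points $z$ allowed in Proposition \ref{point} form a set of measure $\gtrsim G^d/\log R$. Taking expectations in \eqref{weak} with $\lambda\simeq H$, we obtain
\[
\Gamma/\log R\lesssim N^{\alpha+\beta}.
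\]
Let $R\to\infty$. By \eqref{count} and \eqref{NG}, this forces $2^{\rho+1}-2\le(\alpha+\beta)2^{\rho+2}$, contrary to the hypothesis. So each of the two operators fails \eqref{weak} for a residual set of $\Omega\in\mathcal X$. The two sets intersect, and Theorem \ref{thm1} follows. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

\subsection{Proof of Theorem \ref{thm2}}

For Lipschitz $A$ and even $\Omega$ we have $\|\widetilde T_{\Omega,A}\|_{L^2\to L^2}\lesssim\|\nabla A\|_\infty\|\Omega\|_1$ by \cite{Ca,CZ}. So Lemma \ref{baire} applies to the best constant in \eqref{weakA}. If the theorem is false, then \eqref{weakA} holds for all real even kernels with constant $C\|\Omega\|_{L(\log L)^\alpha}$.

Take $\Omega$ and $f$ from Section \ref{sec3}. The kernel $\Omega_1(y)=\Omega(y)|y|/y_d$ is even, and its norm in $L(\log L)^\alpha$ is $O(N^\alpha)$. Since $d\ge13\rho+3$, the group $x''$ contains a coordinate $x_*$. Put
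\[
\epsilon=G\delta,\qquad f_1=f\chi_{\{|x_*|\le2\epsilon\}}.
\]
Then $\E\|f_1\|_1\simeq\epsilon G^{d-1}$. The slopes in the direction $x_*$ lie in $[0,\delta]$, so $T_\Omega f_1(z)=T_\Omega f(z)$ for the points $z$ of Proposition \ref{point} with $|z_*|\le\epsilon$.

Let $m=\lfloor\log_2(1/\epsilon)\rfloor\simeq N$. Fix $\varphi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Let $\omega_l$ be uniform on $[0,2\pi]$, independent of each other and of $(\Omega,f)$, and set
\[
A(x)=\sum_{l=1}^m2^{-l}\varphi(2^lx_*)\sin(2^lx_d+\omega_l).
\]
Then $\|A\|_\infty\lesssim1$. The gradient of the $l$th term is bounded, has Lipschitz constant $O(2^l)$, and is supported in $\{|x_*|\le2^{1-l}\}$. On a cube of side $\ell$, its mean oscillation is therefore $O(\min\{2^l\ell,(2^l\ell)^{-1}\})$. Summing over $l$ gives $\|\nabla A\|_{\rm BMO}\lesssim1$.

Let $z$ be as in Proposition \ref{point}, with $|z_*|\le\epsilon$. The only nonzero partial derivative of $A$ at $z$ is $\partial_dA(z)=\sum_l\cos(2^lz_d+\omega_l)$. By the Paley--Zygmund inequality, $|\partial_dA(z)|\gtrsim\sqrt N$ with probability bounded below. Moreover,
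\[
\widetilde T_{\Omega_1,A}f_1(z)=\int\frac{\Omega_1(z-y)}{|z-y|^{d+1}}\big(A(z)-A(y)\big)f_1(y)\,dy-\partial_dA(z)\,T_\Omega f(z).
\]
By \eqref{Fnu}, the expected absolute value of the integral is $\lesssim\sum_\nu|z_d-\nu|^{-2}\lesssim1$. So it exceeds a fixed small multiple of $\sqrt NH$ with probability $O(1/(\sqrt NH))$. Proposition \ref{point} and independence now give
\[
\Pb\big(|\widetilde T_{\Omega_1,A}f_1(z)|\ge c\sqrt NH\big)\gtrsim\Gamma/H .
\]
These points $z$ form a set of measure $\gtrsim\epsilon G^{d-1}/\log R$. Taking expectations in \eqref{weakA}, we find $\sqrt N\,\Gamma/\log R\lesssim N^\alpha$. As $R\to\infty$ this forces $\alpha\ge1-2^{-\rho-1}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm3}}

Let $\mathcal X$ be the Banach space of real even kernels with mean zero and finite norm $\|\Omega\|_{L(\log L)^\alpha}+[\Omega]$. Since $\|T_\Omega\|_{L^2\to L^2}\lesssim[\Omega]$, Lemma \ref{baire} applies. It suffices to disprove \eqref{weak} with a constant $C\|\Omega\|_{\mathcal X}$.

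Let $M$ be a large integer and $\delta=M^{-3}$. For $0\le a<M$ put
\[
\Pi_a=\Big[\frac aM,\frac aM+\delta\Big]\times[0,1]^{d-2},\qquad\Omega_a(y)=\Big(\frac{|y|}{|y_d|}\Big)^d\delta^{-1}\chi_{\Pi_a}\Big(\frac{y'}{y_d}\Big).
\]
Each $\Omega_a$ is even and has integral $2$ over the sphere. Let $\overline\Omega$ be the constant with the same integral. With independent fair signs $\varepsilon_a$, set
\[
\Omega=\frac1M\sum_a\varepsilon_a(\Omega_a-\overline\Omega).
\]
Then $\|\Omega\|_1\le4$ and $\|\Omega\|_\infty\lesssim M^2$.

Consider the probability measure $\Av_a\delta^{-1}\chi_{\Pi_a}d\theta$. Its first marginal gives an interval of length $r\le1$ mass $O(r+\min\{M^{-1},M^2r\})=O(r^{1/3})$, and the other coordinates are independent and uniform. So each slab $\{\theta:|\xi\cdot(\theta,1)|\le r\}$ with $|\xi|=1$ has mass $O(r^{1/3})$. Hence $[\Omega]\lesssim1$ and $\|\Omega\|_{\mathcal X}\lesssim(\log M)^\alpha$.

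Let $f=M\delta^{-1}\chi_F$, where
\[
F=\{x\in[-3M,3M]^d:\ \|x_d\|\le\delta,\ \|Mx_1\|\le2/M\}.
\]
Then $\|f\|_\infty=M^4$, and $f$ has integral $O(1)$ over each unit cube. Let $E$ be the set of $z\in[-M,M]^d$ such that the fractional part $s$ of $z_d$ lies in $[\frac14,\frac34]$ and
\begin{equation}\label{hit}
\|Mz_1-sa\|\le\frac1{2M}\qquad\text{for some }0\le a<M .
\end{equation}
For fixed $s$, the number of such $a$, as a function of $z_1$, has mean one and second moment $\Theta_M(s)$. By \eqref{theta} and the Cauchy--Schwarz inequality, $|E|\gtrsim M^d$.

Fix $z\in E$ and $a$ as in \eqref{hit}. Suppose that $\theta\in\Pi_a$ and $|t-j-s|\le\delta$ for an integer $0\le j<M$. Then $Mt\theta_1$ is within $3/(2M)$ of $sa$ modulo one, so $z-t(\theta,1)\in F$. It follows that
\[
\int\frac{\Omega_a(y)}{|y|^d}f(z-y)\,dy=\Av_{\theta\in\Pi_a}\int_\R f(z-t(\theta,1))\frac{dt}{|t|}\gtrsim M\log M .
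\]
The corresponding integral for $\overline\Omega$ is $O(\log M)$, because $z$ is at distance at least $1/5$ from $F$. By \eqref{sign}, $|T_\Omega f(z)|\gtrsim\log M$ with probability at least $1/2$.

Apply \eqref{weak} to $f(3Mx)$ and take expectations. We obtain $\log M\lesssim(\log M)^{\alpha+\beta}$, which is false for large $M$. \qed

\end{document}
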